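\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{closure}}
\newtheorem*{introB}{Theorem~\ref{measure}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Density and ergodicity of mutation classes of real quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for connected quivers with real weights whose exchange matrix has rank at least $4$. Either the mutation class contains only finitely many weights below $2$, or it is dense among all quivers of the same size, rank and determinant that have a weight below $2$. The second case occurs as soon as one weight below $2$ is not twice the cosine of a rational multiple of $\pi$. We also show that mutations act ergodically on these sets, and that volume is the only invariant Radon measure carried by the dense classes. So, in contrast to quivers with three vertices, such classes have no realization by reflections and no Markov constant, not even a measurable one. All of them are mutation-acyclic.
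\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Quiver mutation, defined by Fomin and Zelevinsky~\cite{FZ}, makes sense for real weights. It then becomes a dynamical system: $n$ piecewise polynomial involutions act on the space of real skew-symmetric $n\times n$ matrices, and the orbits are the mutation classes. We ask what these orbits look like and which quantities are constant along them.

For three vertices there is a geometric answer. The Markov constant $p^2+q^2+r^2-pqr$ is invariant~\cite{BBH}. Felikson and Tumarkin~\cite{FT1} realized every class by reflections or by $\pi$-rotations, in a geometry governed by this constant. They also showed that a weight below $2$ makes a three-vertex quiver mutation-acyclic. The bounded classes were found by Casals and Ke~\cite{CaK}, and the related action of the modular group on real Markov surfaces was analyzed by Goldman~\cite{G}.

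For more vertices, the known results concern special classes or special invariants. The finite classes are classified in~\cite{FT2}, and real quivers with finite $g$-fans are studied in~\cite{AY}. Mutation-acyclic quivers with integer weights are realized by reflections~\cite{S,ST}. Fomin and Neville~\cite{FN} extended the Markov constant to the totally proper quivers. Chelnokov showed that for $n=4$ an invariant which is polynomial on each orthant is a polynomial in the determinant, and that every piece of a piecewise polynomial invariant lies in an explicit ring with two generators (see~\cite{Ch}, and~\cite{Inv} for larger $n$). To our knowledge, the closure of an infinite class of a general real quiver with $n\ge4$ has not been described.

We determine this closure for almost every quiver having a weight below $2$, and we specify the exceptions. Throughout, $n$ is the \emph{size} of a quiver, and \emph{rank} means the rank of its matrix $B$ (in~\cite{FT1} the word is used for $n$). The \emph{weights} are the numbers $|b_{kl}|$ with $k\ne l$, zeros included. A weight is \emph{aperiodic} if it equals $2\cos\alpha$ with $0<\alpha<\pi/2$ and $\alpha/\pi\notin\Q$. All but countably many numbers in $(0,2)$ are aperiodic, including all those that are not algebraic integers. We call $B$ \emph{flexible} if it is connected, has rank at least $4$, and its mutation class contains an aperiodic weight.

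Let $\E$ be the open set of quivers whose mutation class contains a weight below $2$. Let $M(B)$ be the manifold of all quivers with the same size, rank and determinant as $B$. Mutations preserve both sets.

\begin{introA}
Let $B$ be a connected real quiver of rank at least $4$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] Only finitely many weights below $2$ occur in the mutation class of $B$, and none of them is aperiodic.
\item[(2)] $B$ is flexible, and its mutation class is dense in $M(B)\cap\E$. The closure of the class contains every quiver in $M(B)$ that has a weight at most $2$.
\end{itemize}
\end{introA}

For example, take the path $1\to2\to3\to4$ with weights $\frac12,1,1$. Its mutations come arbitrarily close to every four-vertex quiver of determinant $\frac14$ that has a weight at most $2$. For odd $n\ge5$, the class of almost every quiver in $\E$ is dense in the whole of $\E$.

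The second theorem is the measure-theoretic counterpart. Each $M(B)$ carries a volume $\lambda$, unique up to a factor, which is invariant under changes of basis of determinant $\pm1$.

\begin{introB}
Let $M=M(B)$, where $B$ has rank at least $4$.
\begin{itemize}
\item[(1)] Mutations preserve $\lambda$ and act ergodically on $M\cap\E$.
\item[(2)] Every mutation-invariant Radon measure on $M\cap\E$ that is carried by flexible quivers is a multiple of $\lambda$.
\end{itemize}
In particular, for $n\ge4$ every measurable mutation invariant on $\E$ agrees almost everywhere with a function of the determinant.
\end{introB}

It follows that every flexible quiver is mutation-acyclic, although its class has no realization by reflections (Corollary~\ref{acyclic}). A single flexible class of maximal rank approximates all quivers on $n-1$ vertices by full subquivers (Corollary~\ref{universal}). Finally, no continuous mutation invariant separates two quivers of equal determinant that both have a weight at most $2$, even if these quivers are integral (Corollary~\ref{continuous}).

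Our starting point is Goldman's method~\cite{G} of replacing a twist of irrational angle by a flow. The planar rotation underlying our flows appears in~\cite[Section~7]{FT1} and was studied by Machacek and Ovenhouse~\cite{MO}. The new ingredient is the behavior of the flow when the weight of the twisted arrow tends to $0$. The two orientations of the arrow give two different limits. They agree on three vertices, but on four or more their difference produces linear changes of basis.

In Section~\ref{s-flow} we construct the flows, and in Section~\ref{s-wall} we compare the two limits. Section~\ref{s-trans} shows that the resulting changes of basis act transitively. The two theorems are proved in Sections~\ref{s-closure} and~\ref{s-measure}, and their consequences in Section~\ref{s-cor}.

\section{Twist flows}
\label{s-flow}

We embed the alternating mutations at two vertices into a continuous flow on quivers.

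\subsection{Quiver mutations}
A \emph{quiver} is a real skew-symmetric matrix $B=(b_{kl})$, where $b_{kl}>0$ stands for an arrow $k\to l$. Vertices $k,l$ are \emph{joined} if $b_{kl}\neq0$. Vertices are labeled, and mutation classes do not involve relabeling.

We regard $B$ as the Gram matrix of a skew-symmetric form in a basis $e_1,\dots,e_n$. The mutation $\mu_k$ is the change of basis
\begin{equation}\label{mut}
e_k\mapsto-e_k,\qquad e_l\mapsto e_l+\max(b_{lk},0)\,e_k\quad(l\ne k).
\end{equation}
It is an involutive homeomorphism, it preserves connectedness, and it commutes with passing to a full subquiver containing $k$. Since~\eqref{mut} has determinant $-1$, mutation preserves the rank and changes the sign of the Pfaffian.

An orbit of $\SL_n(\R)$ on quivers is determined by the rank and the Pfaffian (taken to be $0$ for odd $n$). So $M(B)$ is one orbit if $\det B=0$. Otherwise it consists of two orbits, which every mutation interchanges. On a nonzero orbit each off-diagonal entry is a nonconstant analytic function, provided $n\ge3$.

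\subsection{Construction}
Suppose that $b=b_{12}=2\cos\alpha$ with $0<\alpha\le\pi/2$, that is, $0\le b<2$. For $k\ge3$ put
$$z_k=x_k+iy_k,\qquad x_k=b_{1k},\quad y_k=b_{2k}.$$
We call the $z_k$ the \emph{vectors} of the pair $(1,2)$. Define a closed curve in $\C=\R^2$ by
$$\gamma(\varphi)=\frac1{\sin\alpha}\bigl(\sin(\alpha-|\varphi|),\ \sin\varphi\bigr),\qquad-\alpha\le\varphi\le\pi+\alpha,$$
and extend it with period $\pi+2\alpha$. At $\varphi=-\alpha,0,\alpha,\pi$ it passes through $-i,1,i,-1$. Let $\chi$ be the indicator of the open fourth quadrant and let $\varepsilon=1-2\chi$. Off the axes the curve satisfies
\begin{equation}\label{ode}
\dot x=-\frac{y+\varepsilon x\cos\alpha}{\sin\alpha},\qquad\dot y=\frac{x+\varepsilon y\cos\alpha}{\sin\alpha},
\end{equation}
and $x\dot y-y\dot x=1/\sin\alpha$. Hence every $z\neq0$ equals $\rho\gamma(\varphi)$ for a unique $\rho>0$ and a unique $\varphi$ modulo the period.

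\begin{definition}
The \emph{twist flow} $\Phi^{12}_t$ on $\{0\le b_{12}<2\}$ fixes $b_{12}$ and sends $z_k=\rho_k\gamma(\varphi_k)$ to $z_k(t)=\rho_k\gamma(\varphi_k+t)$; a zero vector stays zero. The entries with $k,l\ge3$ change by
\begin{equation}\label{flow}
b_{kl}(t)=b_{kl}+\frac1{\sin\alpha}\int_0^t\bigl(\chi(z_k(u))-\chi(z_l(u))\bigr)\im\bigl(z_k(u)z_l(u)\bigr)\,du.
\end{equation}
The flow $\Phi^{pq}$ on $\{0\le b_{pq}<2\}$ is defined in the same way for every ordered pair $(p,q)$.
\end{definition}

When $b_{12}=0$ we use two kinds of changes of basis, both of determinant $1$. The \emph{rotation} $R_t$ rotates $e_1,e_2$ so that each $z_k$ becomes $e^{it}z_k$. A \emph{shift} adds to each $e_k$, $k\ge3$, a vector in the span of $e_1,e_2$. Equivalently, a shift fixes the first two rows and adds $f_k(z_l)-f_l(z_k)$ to $b_{kl}$, where the $f_k:\C\to\R$ are arbitrary real-linear functions.

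\subsection{Mutations as time shifts}

\begin{lemma}\label{props}
The flow $\Phi=\Phi^{12}$ has the following properties.
\begin{itemize}
\item[(a)] $\Phi_t(B)$ is continuous in $(t,B)$, including at $b=0$. If $z_k=0$, then row $k$ does not change.
\item[(b)] If $z_k\ne0$, then each of $x_k(t)$ and $y_k(t)$ has zeros, changes sign at every zero, and takes every value on a discrete set of times.
\item[(c)] If $b>0$, then the Pfaffians $P_{kl}=b\,b_{kl}-x_ky_l+x_ly_k$ are constant, the flow has period $\pi+2\alpha$, and $\mu_2\mu_1(B)=\Phi_{-2\alpha}(B)$.
\item[(d)] If $b=0$, then $\Phi_t(B)$ is obtained from $R_t(B)$ by a shift.
\item[(e)] $\Phi_t(B)$ lies in the $\SL_n(\R)$-orbit of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{flow} by dominated convergence, and (b) follows from the formula for $\gamma$.

For (c), equations~\eqref{ode} give
$$\frac d{dt}(x_ky_l-x_ly_k)=\frac{2\cos\alpha}{\sin\alpha}\bigl(\chi(z_k)-\chi(z_l)\bigr)(x_ky_l+x_ly_k)=b\,\dot b_{kl}.$$
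So $P_{kl}$ is constant. Since $B$ is determined by $b$, the $z_k$ and the $P_{kl}$, the flow is periodic.

Let $\Sigma$ be $\mu_1$ followed by the exchange of the labels $1$ and $2$, so that $\Sigma^2=\mu_2\mu_1$. The map $\Sigma$ preserves $b$. It also preserves $P_{kl}$, which is the Pfaffian of the subquiver on $1,2,k,l$. On the vectors it acts by
$$(x,y)\mapsto\bigl(y+b\min(x,0),\,-x\bigr).$$
The image of $\gamma(\varphi)$, multiplied by $\sin\alpha$, is $(\sin\varphi,-\sin(\alpha-|\varphi|))$ for $|\varphi|\le\alpha$, and is $(\sin(2\alpha-\varphi),\sin(\varphi-\alpha))$ for $\alpha\le\varphi\le\pi+\alpha$. In both cases the image is $\gamma(\varphi-\alpha)$; for $\varphi<0$ use $\gamma(\varphi-\alpha)=\gamma(\varphi+\pi+\alpha)$. Thus $\Sigma(B)=\Phi_{-\alpha}(B)$.

If $b=0$ then $\gamma(\varphi)=e^{i\varphi}$, and the integral in~\eqref{flow} has the form $f_k(z_l)-f_l(z_k)$. This proves (d), and also (e) for $b=0$. For $b>0$, make $e_3,\dots,e_n$ orthogonal to $e_1,e_2$ by a unipotent change of basis. The new entries are $P_{kl}/b$, so (e) follows from (c).
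\end{proof}

If $b$ is aperiodic, then $2\alpha/(\pi+2\alpha)$ is irrational. We obtain the following.

\begin{cor}\label{circle}
If $b_{pq}>0$ is aperiodic, then the iterates of $B$ under $\mu_q\mu_p$ are equidistributed in the $\Phi^{pq}$-orbit of $B$. In particular, a closed mutation-invariant set containing $B$ contains this orbit.
\end{cor}

\begin{lemma}\label{start}
Let $B$ be connected, of rank at least $4$, with $0<b_{12}<2$. Then there are $k$ with $z_k\ne0$ and a time $t$ such that $\Phi^{12}_t(B)$ is connected, has $b_{1k}=0$, and has linearly independent rows $1$ and $k$.
\end{lemma}

\begin{proof}
Suppose that every row $k$ with $z_k\ne0$ lies in the span of rows $1$ and $2$. Then a vertex $m$ with $z_m=0$ is joined only to vertices with zero vectors. As $B$ is connected, there is no such $m$, and $B$ has rank $2$, a contradiction.

So there is $k$ with $z_k\ne0$ whose row is outside this span, which means that $P_{kl}\ne0$ for some $l$. This condition is preserved by the flow. Connectedness is preserved too, since nonzero vectors stay nonzero and rows with zero vectors do not change. It remains to choose $t$ with $x_k(t)=0$.
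\end{proof}

\section{The two limit flows on a wall}
\label{s-wall}

In this section and the next we fix a connected quiver $B_0$ of rank at least $4$, and an ordered pair $\pi_1$ such that the entry $b_{\pi_1}$ of $B_0$ is positive and aperiodic. Let $O$ be the $\SL_n(\R)$-orbit of $B_0$, and let $F$ be the closure of its mutation class.

\subsection{Chains of twists}
We say that an ordered pair $\pi'$ \emph{follows} $(p,q)$ at $B$ if $\pi'$ consists, in either order, of one of $p,q$ and a third vertex that is joined in $B$ to $p$ or to $q$.

\begin{definition}
A \emph{chain} is a sequence $B_a=\Phi^{\pi_a}_{t_a}(B_{a-1})$, $a=1,\dots,N$, such that for every $a\ge2$ the pair $\pi_a$ follows $\pi_{a-1}$ at $B_{a-1}$, and $0<b_{\pi_a}(B_{a-1})<2$.
\end{definition}

For fixed pairs $\pi_1,\dots,\pi_N$, the admissible times form an open set $D\subset\R^N$. The endpoint $B_N\in O$ is a continuous function on $D$.

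\begin{lemma}\label{chain}
For almost every point of $D$, all the weights $b_{\pi_a}(B_{a-1})$ are aperiodic. The endpoint of every chain lies in $F$.
\end{lemma}

\begin{proof}
Fix $a\ge2$ and $t_1,\dots,t_{a-2}$. By Lemma~\ref{props}(b), the weight $b_{\pi_a}(B_{a-1})$ takes each value for only countably many $t_{a-1}$. This gives the first statement. By Corollary~\ref{circle}, the endpoint lies in $F$ for almost all times, hence for all times by continuity.
\end{proof}

Let $S^N_{pq}$ be the set of endpoints of chains that have length at most $N$, all $|t_a|\le N$, and last pair $(p,q)$. Put
$$A_{pq}=\bigcup_{N\ge1}\bigl\{B\in O\cap\overline{S^N_{pq}}\ :\ b_{pq}<2\bigr\}.$$
Then $A_{pq}\subset F$ and $B_0\in A_{\pi_1}$. Note that $A_{pq}$ may meet the \emph{wall} $b_{pq}=0$.

\begin{lemma}\label{rules}
Let $B\in A_{pq}$.
\begin{itemize}
\item[(a)] $\Phi^{pq}_t(B)\in A_{pq}$ for all $t$.
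\item[(b)] If $\pi'$ follows $(p,q)$ at $B$ and $0\le b_{\pi'}<2$, then $B\in A_{\pi'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the continuity of the flow. For (b), let $B\in\overline{S^N_{pq}}$. By Lemma~\ref{props}(b), there are arbitrarily small $t$ such that $B'=\Phi^{pq}_t(B)$ has $0<b_{\pi'}<2$. The pair $\pi'$ still follows $(p,q)$ at $B'$. These conditions are open and $B'\in\overline{S^{N+1}_{pq}}$. Appending the pair $\pi'$ with time $0$ to the approximating chains, we get $B'\in\overline{S^{N+2}_{\pi'}}$. Now let $t\to0$.
\end{proof}

\subsection{Translations}
Let $b_{12}=0$. For a real line $L\subset\C$ containing a nonzero $z_k$, put $s_m=1$ if $z_m\in L\setminus0$, put $s_m=-1$ if $z_m\in iL\setminus0$, and put $s_m=0$ otherwise. For $w\in\C$ let $v_{L,w}$ be the skew-symmetric matrix whose first two rows vanish and whose other entries are
\begin{equation}\label{transl}
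(v_{L,w})_{kl}=(s_k-s_l)\im(wz_kz_l).
\end{equation}
Let $V$ be the linear span of all these matrices. It depends only on the vectors $z_k$, and adding an element of $V$ to $B$ is a shift.

The next lemma is the key step of the paper.

\begin{lemma}\label{key}
If $B\in A_{12}$ and $b_{12}=0$, then $B+V\subset A_{12}$.
\end{lemma}

\begin{proof}
Let $\X_u$ be the affine space of quivers with $b_{12}=0$ and vectors $e^{iu}z_k$. The flow $\Phi^{12}_t$ maps $\X_u$ to $\X_{u+t}$. The flow $\Phi^{21}_t$ maps $\X_{u+t}$ back to $\X_u$. Indeed, exchanging the labels $1,2$ exchanges the coordinates $x,y$. This reverses the direction of rotation, preserves $\im(z_kz_l)$, and replaces the fourth quadrant by the second.

By~\eqref{flow}, the composition $\Phi^{21}_t\Phi^{12}_t$ therefore acts on $\X_u$ as the translation by $\int_u^{u+t}c$, where
$$c_{kl}(u)=\bigl(\tau_k(u)-\tau_l(u)\bigr)\im(e^{2iu}z_kz_l).$$
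Here $\tau_k(u)=1$ if $e^{iu}z_k$ lies in the open second or fourth quadrant, and $\tau_k(u)=0$ otherwise.

Let $J$ be the open set of those $u$ for which some $e^{iu}z_k$ has one coordinate of absolute value less than $2$ and the other coordinate nonzero. We claim that
$$A_{12}\cap\X_u=A_{21}\cap\X_u\qquad\text{for }u\in J.$$
Suppose that a quiver in $\X_u$ lies in $A_{12}$ or $A_{21}$, and that, say, $|b_{1k}|<2$ and $b_{2k}\ne0$. By Lemma~\ref{rules}(b) it lies in $A_{1k}$ or $A_{k1}$. Since $2$ is joined to $k$, the same lemma puts it in both $A_{12}$ and $A_{21}$. This proves the claim.

Consequently, for $u,u+t\in J$ the translation by $\int_u^{u+t}c$ maps $A_{12}\cap\X_u$ onto itself. The map $\Phi^{12}_u:\X_0\to\X_u$ commutes with translations of the entries $b_{kl}$, $k,l\ge3$. So all these integrals lie in the group $H$ of translations that preserve $A_{12}\cap\X_0$.

Call $u$ \emph{special} if some nonzero $e^{iu}z_k$ lies on a coordinate axis. The special values form a discrete subset of $J$, and $c$ is smooth away from them. Let $V_0$ be the span of the $c(u)$ for non-special $u\in J$, and choose such values $u_1,\dots,u_d$ for which the $c(u_a)$ form a basis of $V_0$. Near the origin, the map
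$$(t_1,\dots,t_d)\mapsto\sum_a\int_{u_a}^{u_a+t_a}c$$
takes values in $H\cap V_0$ and is a local diffeomorphism to $V_0$. Since $H$ is a group, $V_0\subset H$.

Finally, given $L$, choose $u_0$ with $e^{iu_0}L=\R$. On short intervals before and after $u_0$ the functions $\tau_k$ have constant values $\tau_k^-$ and $\tau_k^+$. The numbers $e^{2iu}$ span $\C$ over $\R$ on any interval. Hence $V_0$ contains the matrices $(\tau^\pm_k-\tau^\pm_l)\im(wz_kz_l)$ for all $w\in\C$. Since $\tau_k^--\tau_k^+=s_k$, their difference is $v_{L,w}$. So $V\subset V_0\subset H$.
\end{proof}

We record three consequences of~\eqref{transl}.
\begin{itemize}
\item[(V1)] Some element of $V$ changes $b_{kl}$ if and only if $z_k$ and $z_l$ are linearly independent over $\R$.
\item[(V2)] Let $z_l$ be nonzero and vertical, and let $f:\C\to\R$ be real-linear. Then some element of $V$ adds $(1-s_m)f(z_m)$ to $b_{lm}$ for all $m$ with $x_m\ne0$. Here $s_m=-1$ if $y_m=0$, and $s_m=0$ otherwise.
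\item[(V3)] If all $z_k$ are nonzero, and no two of them are parallel or perpendicular, then every shift is the addition of an element of $V$.
\end{itemize}

\section{Transitivity on a wall}
\label{s-trans}

We first move away from all degenerate configurations of vectors. Then we show that the available shifts generate a transitive group.

\subsection{Reaching general position}

\begin{definition}
A \emph{position} is a triple $(B;p,q)$ such that $B\in A_{pq}$, $b_{pq}=0$, rows $p$ and $q$ are linearly independent, and every vertex is connected by a path to $p$ or to $q$. Its \emph{spread} $\nu\ge2$ is the number of distinct lines spanned by the nonzero vectors of $(p,q)$. A position is \emph{oblique} if no two of these lines are perpendicular. It is \emph{generic} if it is oblique and $\nu=n-2$.
\end{definition}

Positions exist by Lemmas~\ref{start} and~\ref{rules}. The flow $\Phi^{pq}$ and the translations in $V$ take positions to positions, because they do not change rows with zero vectors. They also preserve the spread and obliqueness. In particular, we can always use the flow to make a chosen nonzero vector vertical.

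\begin{lemma}\label{pivot}
Let $(B;1,2)$ be a position of spread $\nu$ in which $z_l$ is nonzero and vertical. For all $v$ in an open dense subset of $V$, the triple $(B+v;1,l)$ is an oblique position of spread at least $\nu$.

Suppose in addition that $b_{lm}/x_m\ne b_{lm'}/x_{m'}$ for some nonzero $z_m,z_{m'}$ on the same non-vertical line. Then the subset can be chosen so that the spread exceeds $\nu$.
\end{lemma}

\begin{proof}
We have $b_{1l}=0$ and $b_{2l}\neq0$, so $B+v\in A_{1l}$ by Lemmas~\ref{key} and~\ref{rules}(b). Every vertex is connected to $1$ or $l$, because $2$ is joined to $l$. The vectors of $(1,l)$ are $z'_k=b_{1k}+ib_{lk}$. The vector $z'_2$ is nonzero and vertical. If $x_k=0$ then $z_k'$ is vertical or zero. If $x_m\ne0$ then $z'_m$ has slope $\sigma_m=b_{lm}/x_m$, which is an affine function of $v$. Such $m$ exist, so $(B+v;1,l)$ is a position.

Apply (V2) with $f=ty$. Then every $\sigma_m$ changes by $ty_m/x_m$, so $\sigma_m-\sigma_{m'}$ is not identically zero when $z_m,z_{m'}$ are not parallel. Apply (V2) with $f=tx$. Then every $\sigma_m$ changes by $t$ or $2t$, so neither $\sigma_m$ nor $\sigma_m\sigma_{m'}+1$ is identically zero.

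Choose $v$ outside the zero sets of these finitely many polynomials. The new position is then oblique, and it has the vertical line and at least $\nu-1$ others. Under the additional assumption, one more difference $\sigma_m-\sigma_{m'}$ is not identically zero, and avoiding its zero set gives one more line.
\end{proof}

\begin{lemma}\label{generic}
For every ordered pair $(p,q)$ there is a generic position $(B;p,q)$.
\end{lemma}

\begin{proof}
Call a position \emph{optimal} if it is oblique and its spread is maximal among all positions. By Lemma~\ref{pivot}, optimal positions exist, and the positions $(B+v;1,l)$ that the lemma produces from an optimal one are again optimal. By its second part, an optimal position $(B;1,2)$ with $z_l$ nonzero and vertical has the following property:
\begin{equation}\label{star}
\text{for $x_m\ne0$, the ratio $b_{lm}/x_m$ depends only on the line $\R z_m$.}
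\end{equation}
We show that optimal positions are generic.

\medskip\noindent
{\bf Claim 1.} {\it Let $(B;1,2)$ be optimal, with $z_l$ nonzero and vertical. Let $k\ge3$ satisfy $x_k=0$ and $b_{lk}\ne0$, and let $x_m\ne0$. Then $z_k=0$ and $b_{mk}/b_{lk}=y_m/y_l$.}

\medskip
Choose $v$ as in Lemma~\ref{pivot} and such that $\sigma_m<0$. These $v$ form a nonempty open subset of $V$. By (V1), $v$ does not change $b_{lk}$. In the optimal position $(B+v;1,l)$ we have $z'_2=ir_2$ and $z'_k=ir_k$, where $r_2=b_{l2}$ and $r_k=b_{lk}$ are nonzero.

Since $\sigma_m<0$, we can run $\Phi^{1l}$ backwards for a time less than $\pi/2$ to make $z'_m$ vertical. During this time $z'_2$ and $z'_k$ lie in the first or third quadrant, so $\chi$ vanishes on them. By~\eqref{flow},
$$\dot b_{mk}=\chi(z'_m)\im(z'_mz'_k),\qquad\dot b_{m2}=\chi(z'_m)\im(z'_mz'_2).$$
Hence $\delta=b_{mk}/r_k-b_{m2}/r_2$ is constant. At the end, $z'_2$ and $z'_k$ lie on one non-vertical line, and their first coordinates are proportional to $r_2$ and $r_k$. Applying~\eqref{star} to the pair $(1,l)$, with $m$ in the role of $l$, we get $\delta=0$.

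Thus $(B+v)_{mk}/b_{lk}=b_{m2}/b_{l2}=y_m/y_l$ on an open subset of $V$, and hence on all of $V$. By (V1), $z_k$ and $z_m$ are linearly dependent. As $x_k=0$ and $x_m\ne0$, this forces $z_k=0$. Claim~1 is proved.

\medskip\noindent
{\bf Claim 2.} {\it In an optimal position all vectors are nonzero.}

\medskip
Otherwise, by the connectivity condition, some $k$ with $z_k=0$ is joined to some $l$ with $z_l\ne0$. Choose $m$ such that $z_l,z_m$ are linearly independent. The flow does not change row $k$, so we may make $z_l$ vertical and apply Claim~1. In terms of the Euclidean inner product it gives
$$b_{mk}/b_{lk}=\langle z_m,z_l\rangle/|z_l|^2.$$
This is nonzero because the position is oblique. So $k$ is also joined to $m$, and by symmetry $b_{lk}/b_{mk}=\langle z_m,z_l\rangle/|z_m|^2$. Multiplying, we get $\langle z_m,z_l\rangle^2=|z_m|^2|z_l|^2$, which contradicts the independence of $z_l$ and $z_m$. Claim~2 is proved.

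\medskip
Now suppose that two vectors $z_k,z_l$ of an optimal position are parallel, and make them vertical. Claim~1 forces $b_{lk}=0$. Then $z'_k=0$ in the optimal position $(B+v;1,l)$, contrary to Claim~2. So optimal positions are generic.

Finally, from a generic position for $(p,q)$, Lemma~\ref{pivot} produces one for $(p,l)$, where $l\ne p,q$ is arbitrary. By Lemma~\ref{rules}(b) the same quiver gives a generic position for $(l,p)$. Repeating these steps we reach every ordered pair.
\end{proof}

\subsection{Changes of basis}
Let $W_{pq}$ be the set of $B\in O$ such that $b_{pq}=0$ and rows $p,q$ are linearly independent. It is a smooth hypersurface in $O$, since $b_{pq}$ has nonzero derivative along $e_p\mapsto e_p+te_k$ for some $k$.

\begin{prop}\label{main}
For every ordered pair $(p,q)$, the set $A_{pq}$ contains an open dense subset of $W_{pq}$.
\end{prop}

\begin{proof}
Let $(p,q)=(1,2)$. Let $\G\subset W_{12}$ consist of the quivers whose vectors are nonzero and pairwise neither parallel nor perpendicular. The quivers in $A_{12}\cap\G$ are exactly those giving generic positions, so this set is nonempty by Lemma~\ref{generic}. It is invariant under all shifts by (V3) and Lemma~\ref{key}, and hence under all rotations by Lemma~\ref{props}(d).

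\medskip\noindent
{\it Step 1: elementary changes of basis.} Let $E$ be the change of basis $e_k\mapsto e_k+ae_l$, where $k,l\ge3$ are distinct. We show that if $B\in A_{12}\cap\G$ and $E(B)\in\G$, then $E(B)\in A_{12}$.

By Lemma~\ref{pivot}, a rotation and a shift take $B$ to a quiver $B'$ such that $(B';1,l)$ is a generic position. For the pair $(1,l)$, the map $E$ is a shift. So $E(B')\in A_{1l}$ by (V3) and Lemma~\ref{key}. In $E(B')$ we still have $b_{12}=0$ and $b_{l2}\ne0$, so $E(B')\in A_{12}$ by Lemma~\ref{rules}(b). But $E(B')$ differs from $E(B)\in\G$ by a rotation and a shift for the pair $(1,2)$. Hence $E(B)\in A_{12}$.

\medskip\noindent
{\it Step 2: the group.} Let $\SL_{n-2}(\R)$ act on $e_3,\dots,e_n$, and let $G$ be its semidirect product with the group of shifts. Fix $B\in A_{12}\cap\G$. By Gaussian elimination, there is a fixed sequence of elementary one-parameter subgroups whose product map $\R^N\to\SL_{n-2}(\R)$ is surjective.

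The parameters for which all the partial products take $B$ into $\G$ form a Zariski open subset of $\R^N$. This subset contains $0$, so it is dense. Its image in $\SL_{n-2}(\R)$ is dense and semialgebraic, and therefore contains an open dense set. By Step~1 and invariance under shifts, $g(B)\in A_{12}$ for all $g$ in an open dense subset of $G$.

\medskip\noindent
{\it Step 3: transitivity.} It remains to see that $G$ is transitive on $W_{12}$, since the orbit map $G\to W_{12}$ is then open and surjective. The vectors of a quiver in $W_{12}$ form a $2\times(n-2)$ matrix of rank $2$.

If $n=4$, the determinant of this matrix is minus the Pfaffian. The group $\SL_2(\R)$ is transitive on matrices of a given nonzero determinant, and a shift makes $b_{34}=0$.

If $n\ge5$, use $\SL_{n-2}(\R)$ to get $z_3=1$, $z_4=i$ and $z_k=0$ for $k\ge5$. A shift then makes $b_{34}=0$ and $b_{3k}=b_{4k}=0$ for $k\ge5$. The rank and the Pfaffian of the remaining block on $5,\dots,n$ are determined by $O$. So $\SL_{n-4}(\R)$ brings this block to a fixed form.
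\end{proof}

\section{Closures of mutation classes}
\label{s-closure}

\begin{theorem}\label{closure}
Let $B$ be a connected real quiver of rank at least $4$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] Only finitely many weights below $2$ occur in the mutation class of $B$, and none of them is aperiodic.
\item[(2)] $B$ is flexible, and its mutation class is dense in $M(B)\cap\E$. The closure of the class contains every quiver in $M(B)$ that has a weight at most $2$.
\end{itemize}
\end{theorem}

\begin{proof}
All weights in the class lie in the field generated by the entries of $B$. The algebraic numbers in this finitely generated field form a number field. A number field contains only finitely many numbers $2\cos\pi r$ with $r\in\Q$. So (1) holds if $B$ is not flexible.

Now let $B$ be flexible. Choose $B_0$ in its class with an aperiodic weight, and let $O$ and $F$ be as in Section~\ref{s-wall}. Since $A_{pq}\subset F$, Proposition~\ref{main} gives $W_{pq}\subset F$ for all pairs $(p,q)$.

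Let $C\in O$ be connected, with $c_{pq}>0$ aperiodic. By Lemma~\ref{start}, the $\Phi^{pq}$-orbit of $C$ meets some $W_{pk}$, and hence meets $F$. By Corollary~\ref{circle}, the whole orbit lies in $F$. Thus $C\in F$.

Such quivers $C$ approximate every quiver in $O$ that has a weight $|b_{pq}|\le2$. Indeed, the change of basis $e_p\mapsto ae_p$, $e_m\mapsto a^{-1}e_m$, with $m\neq p,q$ and $a$ close to $1$, makes this weight less than $2$. A small perturbation within $O$ then makes all the weights nonzero, and one more rescaling makes $|b_{pq}|$ aperiodic.

If $M(B)$ has a second orbit, repeat the argument after mutating $B_0$ at an end of the aperiodic arrow. So $F$ contains every quiver in $M(B)$ with a weight at most $2$. As $F$ is mutation-invariant, it contains $M(B)\cap\E$.
\end{proof}

\begin{remark}
Case (1) contains the connected integer quivers and the connected mutation-finite quivers of~\cite{FT2}, provided the rank is at least $4$. We do not describe the closures in this case. The assumption on the rank cannot be dropped, as the Markov constant shows for $n=3$. Quivers of rank $2$ with $n\ge4$ form a null set, and we do not treat them.
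\end{remark}

\section{Invariant measures}
\label{s-measure}

Fix $M=M(B)$ of rank $r\ge4$. The group of matrices of determinant $\pm1$ acts transitively on $M$. A stabilizer is the semidirect product of $\mathrm{Sp}_r(\R)\times\{h\in\GL_{n-r}(\R):\det h=\pm1\}$ with $\mathrm{Hom}(\R^r,\R^{n-r})$, which is unimodular. So $M$ has a smooth invariant measure $\lambda$, unique up to a factor.

\begin{lemma}\label{volume}
Mutations preserve $\lambda$, and $\lambda$-almost every quiver in $M\cap\E$ is flexible.
\end{lemma}

\begin{proof}
Let $C\in M$ have no zero weights in row $k$. Then $\mu_k$ is smooth near $C$, and the map sending a quiver to its row $k$ is a submersion at $C$. Let $g$ be the fixed change of basis~\eqref{mut} computed at $C$. The maps $\mu_k$ and $g$ agree on the fiber of this submersion through $C$, and both negate row $k$. So they have the same Jacobian at $C$. Since $g$ preserves $\lambda$, so does $\mu_k$.

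Quivers with a weight below $2$ that is not aperiodic form a null set. So do all their mutations, and the remaining quivers in $M\cap\E$ are flexible.
\end{proof}

We need to know that chains fill out an open set. For this we use the fact that the structure $\R_{\rm an}$ of globally subanalytic sets is o-minimal~\cite{DM}. It has two consequences. First, a nonempty definable set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$. Second, for any $j$, a definable map on an open set is $C^j$ on finitely many open definable cells whose union is dense.

\begin{lemma}\label{open}
In the setting of Section~\ref{s-wall}, there is a sequence of pairs for which the endpoint map $D\to O$ is a $C^1$ submersion on a nonempty open subset of $D$.
\end{lemma}

\begin{proof}
By Proposition~\ref{main} and Baire's theorem, there is $N$ such that the closure of $S=S^N_{12}$ contains a nonempty open subset of $W_{12}$.

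For $b>0$ and bounded times, the twist flow is definable in $\R_{\rm an}$. Indeed, by Lemma~\ref{props}(c) it is described by arithmetic operations and by trigonometric functions on bounded intervals. So $S$ is definable. It is disjoint from $W_{12}$, which gives $\dim S>\dim W_{12}=\dim O-1$.

Only finitely many sequences of pairs contribute to $S$. For one of them, a bounded open definable part of $D$ has image of dimension $\dim O$. Decompose this part into cells on which the endpoint map is $C^j$, with $j$ large. By continuity, the images of the open cells are dense in the whole image, so one of them has dimension $\dim O$. By Sard's theorem the map is a submersion somewhere on that cell.
\end{proof}

\begin{lemma}\label{conull}
Let $\eta\neq0$ be a mutation-invariant Radon measure on $M\cap\E$ carried by flexible quivers. Then every mutation-invariant Borel set $Y$ of full $\eta$-measure has full $\lambda$-measure in $M\cap\E$.
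\end{lemma}

\begin{proof}
Let $I_{pq}$ be the set of quivers in $M$ with $b_{pq}$ positive and aperiodic. Let $f$ be continuous with compact support in $M\cap\{0<b_{pq}<2\}$, and let $\bar f$ be its average along the closed orbits of $\Phi^{pq}$. The Birkhoff averages of $f$ under $\mu_q\mu_p$ are uniformly bounded and supported in one compact set. By Corollary~\ref{circle} they converge to $\bar f$ on $I_{pq}$. Hence
$$\int_{I_{pq}}f\,d\eta=\int_{I_{pq}}\bar f\,d\eta.$$
This equality extends to nonnegative Borel functions. So if $Y'$ has full $\eta$-measure, then for $\eta$-almost every $C\in I_{pq}$ we have $\Phi^{pq}_t(C)\in Y'$ for almost all $t$.

Remove the exceptional points from $Y$, for all pairs $(p,q)$, and repeat this countably many times. We obtain a Borel set $Y_\infty\subset Y$ of full $\eta$-measure with the following property:
$$C\in Y_\infty\cap I_{pq}\ \Longrightarrow\ \Phi^{pq}_t(C)\in Y_\infty\text{ for almost all }t.$$

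Since $\eta$ is invariant and carried by flexible quivers, the connected quivers in some $I_{pq}$ have positive measure. So we can choose the quiver $B_0$ of Section~\ref{s-wall} in $Y_\infty$. By Lemma~\ref{chain} and Fubini's theorem, almost every chain starting at $B_0$ stays in $Y_\infty$. By Lemma~\ref{open}, $Y$ contains $\lambda$-almost every point of a nonempty open set $\Omega\subset M\cap\E$.

By Theorem~\ref{closure}, the countably many images of $\Omega$ under sequences of mutations cover all flexible quivers in $M$. Lemma~\ref{volume} finishes the proof.
\end{proof}

\begin{theorem}\label{measure}
Let $M=M(B)$, where $B$ has rank at least $4$.
\begin{itemize}
\item[(1)] Mutations preserve $\lambda$ and act ergodically on $M\cap\E$.
\item[(2)] Every mutation-invariant Radon measure on $M\cap\E$ that is carried by flexible quivers is a multiple of $\lambda$.
\end{itemize}
In particular, for $n\ge4$ every measurable mutation invariant on $\E$ agrees almost everywhere with a function of the determinant.
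\end{theorem}

\begin{proof}
Let $Y\subset M\cap\E$ be invariant with $\lambda(Y)>0$. Lemma~\ref{conull}, applied to the restriction of $\lambda$ to $Y$, shows that $Y$ has full measure. This proves (1).

Let $\eta$ be as in (2). Every $\lambda$-null set lies in an invariant $\lambda$-null Borel set $Z$. If $\eta(Z)>0$, then Lemma~\ref{conull}, applied to the restriction of $\eta$ to $Z$, shows that $Z$ has full $\lambda$-measure, which is absurd. So $\eta$ is absolutely continuous with respect to $\lambda$. Its density is invariant, and hence constant by (1).

For odd $n\ge5$, the quivers of rank $n-1$ form one manifold $M$ of full Lebesgue measure. For even $n\ge4$, Lebesgue measure disintegrates into the measures $\lambda$ on the nonzero level sets of the determinant. In both cases the last statement follows from (1).
\end{proof}

\section{Acyclic representatives and invariants}
\label{s-cor}

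A \emph{realization by reflections} of a quiver is a tuple of vectors $v_k$ in a quadratic space with $(v_k,v_k)=2$ and $|(v_k,v_l)|=|b_{kl}|$. In each triangle of nonzero weights, the number of positive products is required to be odd exactly when the triangle is an oriented cycle (compare~\cite[Definition~2.4]{FT1}).

A \emph{vortex}~\cite{FN} is a four-vertex quiver with no zero weights that consists of an oriented triangle and a source or a sink. It is well known that a vortex has no realization. Indeed, exactly one of its four triangles is oriented, while every arrow lies in two triangles.

\begin{cor}\label{acyclic}
Every flexible quiver is mutation-acyclic, and its class contains acyclic quivers with infinitely many different sets of weights. The class also contains a quiver with no realization by reflections.
\end{cor}

\begin{proof}
Let $B$ be flexible, and let $C$ be a quiver of the same size, of rank at most $4$, with no zero weights. A small perturbation raises the rank of $C$ to that of $B$. Rescaling basis vectors by positive numbers, we can then make $|c_{12}|<2$ and $\det C=\det B$. So the quivers oriented like $C$ meet $M(B)\cap\E$ in a nonempty open set. By Theorem~\ref{closure}, the class of $B$ is dense in this set.

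For the first statement take $c_{kl}=l-k$, which is acyclic of rank $2$. For the second, take the skew-symmetric form of a vortex on $\R^4$. Let $C$ be the Gram matrix of the four basis vectors together with $n-4$ generic vectors.
\end{proof}

This extends \cite[Lemma~3.3(a)]{FT1} to all sizes, for flexible quivers. The integer case is very different. There a class has only finitely many acyclic members~\cite{CK}, and mutation-acyclic classes are realized by reflections~\cite{S,ST}. Moreover, mutation-acyclicity of integer quivers passes to full subquivers~\cite{BMR}. This also fails for real weights.

\begin{cor}\label{universal}
Let $B$ be flexible, of size $n$ and rank at least $n-1$. Then every real quiver on $n-1$ vertices is a limit of full subquivers of quivers mutation-equivalent to $B$. In particular, the class of $B$ contains both an acyclic quiver and a quiver with a mutation-cyclic full subquiver.
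\end{cor}

\begin{proof}
It suffices to approximate a generic quiver $C$ of size $n-1$. By Theorem~\ref{closure}, we only need to extend $C$ to a quiver in $M(B)$ with a zero weight. If $n$ is odd, then $C$ is nonsingular, and we add an isolated vertex. If $n$ is even, the Pfaffian of an extension is a linear function of the new row, with all coefficients nonzero. We set one new entry to $0$ and use another to obtain the required Pfaffian.

An oriented triangle with weights greater than $2$ and Markov constant less than $4$ is mutation-cyclic by~\cite[Corollary~4.8]{FT1}. These conditions are open and hold for the weights $(3,3,3)$. Together with Corollary~\ref{acyclic}, this gives the last statement.
\end{proof}

\begin{cor}\label{continuous}
Let $f$ be a continuous mutation-invariant function on the space of real quivers of size $n\ge4$. If $B$ and $B'$ have equal determinants and each has a weight at most $2$, then $f(B)=f(B')$.
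\end{cor}

\begin{proof}
Every $M$ of maximal rank contains a flexible quiver. By Theorem~\ref{closure}, $f$ is constant on the quivers in $M$ that have a weight at most $2$. For odd $n$, these are dense among all quivers with such a weight, and we are done.

For even $n$, we get a function $h$ with $f(B)=h(\det B)$ whenever $\det B\neq0$ and $B$ has a weight at most $2$. Now let $\det B=0$ and $|b_{pq}|\le2$. Join $B$ by a segment to a nonsingular quiver whose $(p,q)$ entry is zero. Near $B$ on this segment the determinant takes all small positive values, and the weight stays at most $2$. Hence $f(B)=\lim_{d\to0^+}h(d)$, and the same holds for $B'$.
\end{proof}

\end{document}
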